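\documentclass{article}
\usepackage[letterpaper, hmargin=1in, vmargin={1in, 1.4in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\E}{\mathbb{E}}

\title{Classical and Quantum Algorithms for Optimally Coloring\\ Almost All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No classical algorithm is known to compute the chromatic number of every $n$-vertex graph in time $O((2-\epsilon)^n)$.
We show that the exponent can be halved for almost all graphs.
We give a deterministic algorithm that colors every graph optimally and runs in time $2^{n/2+o(n)}=O(1.4143^n)$ on all but a vanishing fraction of graphs.
We also give a polynomial-space quantum algorithm, using no quantum random access memory (QRAM), whose running time on almost all graphs is $e^{n/(2e)+o(n)}=O(1.2020^n)$.
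Both bounds hold for the random graph $G(n,p)$ when $p\le 1-1/e$ is constant, and whenever $p\to0$ and $np\to\infty$.
The analysis uses a second-order upper bound on the chromatic number of $G(n,p)$, which we prove throughout the latter range.
We do not improve the worst-case running time.
\end{abstract}

\section{Introduction}
Inclusion--exclusion computes the chromatic number of an $n$-vertex graph in time $\mathrm{poly}(n)2^n$~\cite{BHK}.
Shimizu and Mori showed that a quantum computer with QRAM can lower the base to $1.9140$~\cite{SM}.
Without QRAM, they obtained a base below $2$ for at most $20$ colors.
For a fixed number of colors, the recent refutations of the Exponential Time Hypothesis~\cite{OAI,Ant} now give classical time $2^{o(n)}$.
The remaining difficulty is a growing number of colors.
This is also the typical case, since almost all graphs need $\Theta(n/\log n)$ colors.

Two questions are central here.
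Can a classical algorithm achieve a base below $2$?
Can a quantum algorithm reach $2^{n/2}$, a full quadratic speedup over inclusion--exclusion?
We could not settle either question in the worst case.
We answer both positively for almost all graphs, with algorithms that remain correct on every graph.

We call $p=p(n)$ \emph{admissible} if either $p$ is a constant in $(0,1-1/e]$, or $p\to0$ and $np\to\infty$.
The choice $p=1/2$ gives the uniform distribution on graphs.
We write w.h.p.\ for ``with probability tending to $1$''.

\begin{theorem}\label{thm:classical}
There is an exponential-space deterministic classical algorithm that finds an optimal coloring of every graph.
For every admissible $p$, its running time on $G(n,p)$ is w.h.p.\ at most $2^{n/2+o(n)}=O(1.4143^n)$.
\end{theorem}

A quantum computer does better, and needs neither exponential space nor QRAM.

\begin{theorem}\label{thm:quantum}
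There are a polynomial-space quantum algorithm not using QRAM and a function $T$ with the following properties.
On every graph $G$, with probability at least $2/3$, the algorithm outputs an optimal coloring within time $T(G)$.
For every admissible $p$, w.h.p.\ $T(G(n,p))\le e^{n/(2e)+o(n)}=O(1.2020^n)$.
\end{theorem}

Neither algorithm is given $p$.
Table~\ref{tbl} summarizes the bounds.

\begin{table}[t]
\centering
\caption{Algorithms for the chromatic number. Each of them is correct on every graph, the quantum ones with bounded error.}\label{tbl}
\begin{tabular}{|l|l|l|l|l|}
\hline
Model & Space & Time & Time holds for & Reference\\
\hline
classical & exponential & $\mathrm{poly}(n)2^n$ & all graphs & \cite{BHK}\\
quantum, QRAM & exponential & $O(1.9140^n)$ & all graphs & \cite{SM}\\
quantum, QRAM & exponential & $O(1.7956^n)$ & all graphs & \cite{GL}\\
\hline
classical & exponential & $O(1.4143^n)$ & almost all graphs & Theorem~\ref{thm:classical}\\
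classical & polynomial & $O(1.4447^n)$ & almost all graphs & Section~\ref{sec:quantum}\\
quantum, no QRAM & polynomial & $O(1.2020^n)$ & almost all graphs & Theorem~\ref{thm:quantum}\\
\hline
\end{tabular}
\end{table}

The running times are very sensitive to the number of colors, and the first-order asymptotics of $\chi(G(n,p))$ do not suffice to bound them.
We need the following estimate.

\begin{theorem}\label{thm:chi}
Let $p$ be admissible, and define $\kappa>1$ by $2\kappa\ln\kappa=-n\ln(1-p)$.
For every fixed $\eta>0$, w.h.p.
\begin{equation*}
\chi(G(n,p))\le\left(1+\frac{\eta}{\ln(np)}\right)\kappa .
\end{equation*}
\end{theorem}

For constant $p$, this is a theorem of Heckel~\cite{Heckel}.
We prove it for $p\to0$.

\subsection{Related work}
Lawler computed the chromatic number in time $O(2.4423^n)$ by dynamic programming over vertex subsets~\cite{Lawler}.
Byskov used the fact that a $k$-coloring has a class of size at least $n/k$~\cite{Byskov}.
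Shimizu and Mori applied this fact to the union of the several largest classes~\cite{SM}, and our algorithms prune by the same rule.
Their algorithm with QRAM builds on the quantum dynamic programming of Ambainis et al.~\cite{Amb}, and was improved by Gaspers and Li~\cite{GL}.

Pratt gave an $O((2-\epsilon_k)^n)$-time classical algorithm for every fixed number $k$ of colors~\cite{Pratt}.
After the refutation of the Exponential Time Hypothesis, Gaspers computed the chromatic number in time subexponential in the number of edges~\cite{Gaspers}.
Set cover was solved in subexponential time for sets of size $o(\sqrt{\log n})$ by Koana, Kumabe and Nederlof~\cite{KKN}, and for sets of size $o(\log n)$ by Chen, Mao and Zhang~\cite{CMZ}.
The latter also obtained a base below $2$ for sets of size at most $0.0169\log_2n$.
None of these results gives a base below $2$ for $G(n,1/2)$, which has $\Theta(n^2)$ edges and color classes of size about $2\log_2n$.

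On random graphs, Wilf showed that backtracking decides $k$-colorability in constant expected time when $k$ is fixed~\cite{Wilf}.
Coja-Oghlan and Taraz colored $G(n,p)$ optimally in linear expected time for $p\le1.01/n$~\cite{CT}.
In contrast, McDiarmid showed that Zykov-type branch-and-bound algorithms take superexponential time on almost all graphs~\cite{McD}.
We know of no earlier unconditional classical bound $O((2-\epsilon)^n)$ for almost all graphs.

Bollob\'as~\cite{Bol} and {\L}uczak~\cite{Luc} determined $\chi(G(n,p))$ to first order.
Estimates much sharper than Theorem~\ref{thm:chi} are known for $p\le n^{-3/4-\epsilon}$~\cite{AN,CPS}.
We do not know a reference with the required precision for the whole range, so we give a proof.
Its methods are standard, and are credited in Section~\ref{sec:chi}.

\subsection{Overview of the algorithms}
Sort the classes of a $k$-coloring by decreasing size.
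Every initial segment then has average size at least $n/k$.
Hence it suffices to explore partial colorings with this property, which we call $k$-families.

Let $k\approx\kappa$.
The expected number of $k$-families of $G(n,p)$ covering $tn$ vertices is at most about
\begin{equation*}
\binom{n}{tn}\,t^{tn}\approx(1-t)^{-(1-t)n}.
\end{equation*}
The factor $t^{tn}$ is the saving over ordinary dynamic programming: very few sets of $tn$ vertices can be colored with $tk$ colors.
At $t=1/2$ the bound is $2^{n/2}$, and meeting in the middle gives Theorem~\ref{thm:classical}.
The maximum over $t$ is $e^{n/e}$.
This bounds the size of a backtracking tree, and quantum backtracking gives Theorem~\ref{thm:quantum}.

If $k$ exceeds $\kappa$ by a factor $1+\eta/\ln(np)$, the bound grows by a factor of up to about $e^{\eta n}$.
This is why we need the precision of Theorem~\ref{thm:chi}.

\subsection{Organization}
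Section~\ref{sec:pre} collects notation and known results.
Section~\ref{sec:count} counts partial colorings.
Theorems~\ref{thm:classical} and~\ref{thm:quantum} are proved in Sections~\ref{sec:classical} and~\ref{sec:quantum}.
Section~\ref{sec:chi} proves Theorem~\ref{thm:chi} and depends only on Section~\ref{sec:pre}.

\section{Preliminaries}\label{sec:pre}
\subsection{Definitions and notations}
For a graph $G=(V,E)$ with $n$ vertices, $\chi(G)$ is the chromatic number, $\alpha(G)$ is the largest size of an independent set, and $i(G)$ is the number of independent sets.
All independent sets can be listed in time $\mathrm{poly}(n)\,i(G)$.
In $G(n,p)$, each pair of vertices is an edge independently with probability $p$.
A bound $e^{cn+o(n)}$ that holds w.h.p.\ means that the bound $e^{(c+\eta)n}$ holds w.h.p.\ for every fixed $\eta>0$.

Throughout, $p$ is admissible, $n$ is sufficiently large, and
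\begin{equation*}
d:=np,\qquad L:=\ln d,\qquad \lambda:=-\ln(1-p),\qquad \xi(k):=\ln k-\frac{\lambda n}{2k}.
\end{equation*}
Then $p\le\lambda\le\min\{1,2p\}$, $L\to\infty$ and $\xi(\kappa)=0$.
The equation $2\kappa\ln\kappa=\lambda n$ gives
\begin{equation}\label{eq:kappa}
\ln\kappa=(1+o(1))L,\qquad \kappa=\Theta(d/L)=o(n),\qquad \frac n\kappa=\frac{2\ln\kappa}{\lambda}.
\end{equation}
Let $\varphi(t):=-(1-t)\ln(1-t)$ on $[0,1]$, with $\varphi(1)=0$.
This function increases on $[0,1-1/e]$, has maximum $1/e$, and satisfies $\varphi(1/2)=(\ln2)/2$.
We use $(s/e)^s\le s!\le e\sqrt s\,(s/e)^s$ for integers $s\ge1$.

\subsection{Known results on random graphs}
\begin{theorem}[Heckel~\cite{Heckel}]\label{thm:heckel}
Let $p\in(0,1-1/e]$ be constant and $b:=1/(1-p)$. Then w.h.p.
\begin{equation*}
\chi(G(n,p))=\frac{n}{2\log_bn-2\log_b\log_bn-2\log_b2+o(1)}.
\end{equation*}
\end{theorem}

The next two inequalities can be found in~\cite[Chapter 2]{JLR}.

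\begin{fact}[Azuma's inequality for vertex exposure]\label{fa:azuma}
Let $Y$ be a graph parameter that changes by at most $1$ when the edges at one vertex are changed.
Then in $G(n,p)$, for $y\ge0$, each of $\Pr[Y\ge\E Y+y]$ and $\Pr[Y\le\E Y-y]$ is at most $e^{-y^2/(2n)}$.
\end{fact}

\begin{fact}[Janson's inequality]\label{fa:janson}
Let $s\ge2$, and let $\mu$ be the expected number of independent $s$-sets in $G(m,p)$.
Let $\Delta$ be the expected number of ordered pairs of independent $s$-sets, equal or not, that share at least two vertices.
Then the probability that there is no independent $s$-set is at most $e^{-\mu^2/(2\Delta)}$.
\end{fact}

\subsection{Quantum backtracking}
Let $P$ map binary strings of length at most $D$ to $\{\text{true},\text{false},\text{undecided}\}$, with no string of length $D$ undecided.
The \emph{backtracking tree} of $P$ has the empty string as its root.
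A node $x$ has children $x0$ and $x1$ if it is undecided, and is a leaf otherwise.

\begin{theorem}[Montanaro~\cite{Mon}]\label{thm:mon}
Suppose that the backtracking tree of $P$ has $M$ nodes.
There is a quantum algorithm that, with probability at least $1-\delta$, finds a true node of the tree or correctly reports that there is none.
It uses $\sqrt M\,\mathrm{poly}(D)\log(1/\delta)$ evaluations of $P$ and other gates, and $\mathrm{poly}(D)$ space besides that used by $P$.
It need not be given $M$.
\end{theorem}

\section{Counting partial colorings}\label{sec:count}
Let $k\ge1$ be real.
A set of $j$ pairwise disjoint non-empty independent sets, covering $m$ vertices in total, is a \emph{$k$-family} if $j\le km/n$.
Let $N_k(m)$ be the number of $k$-families covering exactly $m$ vertices.
This number is non-decreasing in $k$, and $N_k(0)=1$.

\begin{lemma}\label{lem:count}
In $G(n,p)$, for every $k\ge1$ and $1\le m\le n$,
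\begin{equation*}
\E N_k(m)\le n\exp\bigl(n\varphi(m/n)+k+n\max\{\xi(k),0\}\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
Let $t:=m/n$, and fix $j$ with $1\le j\le\min\{m,tk\}$.
A set of $m$ vertices has at most $j^m/j!\le e^jj^{m-j}$ partitions into $j$ non-empty parts.
By convexity, at least $m(m-j)/(2j)$ pairs of vertices lie inside the parts.
So the expected number of families with $j$ members is at most
\begin{equation*}
\binom nm\exp\left(j+(m-j)\left(\ln j-\frac{\lambda m}{2j}\right)\right).
\end{equation*}
Since $j\le tk$, we have $\ln j-\lambda m/(2j)\le\ln t+\xi(k)$.
The exponent is therefore at most
\begin{equation*}
m\ln t+j\bigl(1+\ln(1/t)\bigr)+n\max\{\xi(k),0\}.
\end{equation*}
The middle term is at most $kt(1+\ln(1/t))\le k$.
Finally, $\binom nmt^m\le e^{n\varphi(t)}$, because $\binom nmt^m(1-t)^{n-m}\le1$.
Summing over $j$ proves the lemma.
\end{proof}

The next lemma contains everything that the algorithms need from the random graph.

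\begin{lemma}\label{lem:typical}
Fix $\eta>0$ and let $k^*:=(1+\eta/L)\kappa$.
Then w.h.p.\ $G=G(n,p)$ satisfies the following.
\begin{enumerate}
\item[(i)] $\alpha(G)=o(n/L)$ and $i(G)=e^{o(n)}$.
\item[(ii)] $\chi(G)\,n/(n-\alpha(G))\le k^*$.
\item[(iii)] $N_{k^*}(m)\le\exp(n\varphi(m/n)+2\eta n)$ for all $0\le m\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a:=\lceil2L/p\rceil+1$, which is $o(n/L)$.
The expected number of independent $a$-sets is at most
$\bigl((en/a)e^{-p(a-1)/2}\bigr)^a\le(e/(2L))^a\to0$.
Hence w.h.p.\ $\alpha(G)<a$, and then $i(G)\le\sum_{s<a}\binom ns=e^{o(n)}$.
This proves (i).
Statement (ii) follows from (i) and Theorem~\ref{thm:chi}, applied with $\eta/2$.

For (iii), put $\theta:=\eta/L$.
By~\eqref{eq:kappa},
\begin{equation*}
\xi(k^*)=\ln(1+\theta)+\frac{\theta}{1+\theta}\ln\kappa\le\theta(1+\ln\kappa)=\eta+o(1),
\end{equation*}
and $k^*=o(n)$.
Lemma~\ref{lem:count} and Markov's inequality show that (iii) fails for a given $m$ with probability at most $e^{-\eta n+o(n)}$.
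A union bound over $m$ finishes the proof.
\end{proof}

\section{Classical algorithm for the chromatic number problem}\label{sec:classical}
We meet in the middle, in the manner of Horowitz and Sahni~\cite{HS}.
As in~\cite{SM}, we split the color classes into two groups of nearly equal total size.
Here both groups must also have a large average class size.

\begin{fact}\label{fa:split}
Let $k\ge2$, and let $\alpha\ge s_1\ge\dots\ge s_k\ge1$ with $\sum_is_i=n$.
Each of the two subsequences $s_1,s_3,\dotsc$ and $s_2,s_4,\dotsc$ has sum at most $(n+\alpha)/2$.
Each non-empty initial segment of either subsequence has average at least $(n-\alpha)/k$.
\end{fact}
\begin{proof}
Let $m_1$ and $m_2$ be the two sums.
The alternating sum $m_1-m_2$ lies in $[0,s_1]$, so
\begin{equation*}
(n-\alpha)/2\le m_2\le n/2\le m_1\le(n+\alpha)/2.
\end{equation*}
The second subsequence has at most $k/2$ terms, so its average is at least $(n-\alpha)/k$.
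The first has at most $(k+1)/2$ terms, so its average is at least $n/(k+1)$.
Since $\alpha\ge n/k$, we have $(n-\alpha)/k\le n(k-1)/k^2\le n/(k+1)$.
Passing to an initial segment of a non-increasing sequence does not decrease the average.
\end{proof}

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Function{Color}{$G$}
\State List the independent sets of $G$, and let $\alpha\gets\alpha(G)$
\If{$\alpha=n$} \Return $1$
\EndIf
\For{$k=2,3,\dotsc,n$}
  \State $\mathcal T_0\gets\{\varnothing\}$
  \For{$j=1,\dotsc,k$}
    \State $\mathcal T_j\gets\varnothing$
    \For{$S\in\mathcal T_{j-1}$ and non-empty independent sets $I\subseteq V\setminus S$}
      \If{$j(n-\alpha)/k\le|S\cup I|\le(n+\alpha)/2$} insert $S\cup I$ into $\mathcal T_j$
      \EndIf
    \EndFor
  \EndFor
  \If{some $S\in\mathcal T_{\lceil k/2\rceil}$ has $V\setminus S\in\mathcal T_{\lfloor k/2\rfloor}$} \Return $k$
  \EndIf
\EndFor
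\EndFunction
\end{algorithmic}
\caption{Algorithm computing $\chi(G)$. The tables $\mathcal T_j$ are stored as tries.}\label{alg:mitm}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Consider Algorithm~\ref{alg:mitm} on a graph with at least one edge.
Every member of $\mathcal T_j$ is a union of $j$ independent sets.
So the algorithm returns $k$ only if $G$ is $k$-colorable.
Now let $k=\chi(G)$, and sort the classes $I_1,\dotsc,I_k$ of an optimal coloring by decreasing size.
By Fact~\ref{fa:split} and induction on $j$, the union of the first $j$ odd-indexed classes lies in $\mathcal T_j$.
The same holds for the even-indexed classes.
Hence the algorithm returns $\chi(G)$.
Storing one predecessor with each table entry recovers an optimal coloring.

Now suppose that $G$ satisfies the conclusions of Lemma~\ref{lem:typical}, and let $k\le\chi(G)$.
A set of size $m$ in $\mathcal T_j$ satisfies $j\le km/(n-\alpha)\le k^*m/n$ by (ii), so it is the union of a $k^*$-family.
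It also satisfies $m\le(1/2+o(1))n$ by (i).
Thus (iii) gives
\begin{equation*}
|\mathcal T_j|\le\exp\bigl(n\varphi(1/2)+2\eta n+o(n)\bigr)=2^{n/2}e^{2\eta n+o(n)}.
\end{equation*}
Each entry is processed in time $\mathrm{poly}(n)\,i(G)=e^{o(n)}$.
Since $\eta>0$ is arbitrary, the theorem follows.
\end{proof}

\section{Quantum algorithm not using QRAM}\label{sec:quantum}
We now replace the tables by a search tree.
Fix a total order on the subsets of $V$ in which larger sets come first and ties are broken lexicographically.
Classes will be chosen in this order, so that each $k$-family is generated only once.
This matters, because $k!$ is exponential in $n$ when $k=\Theta(n/\log n)$.

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Fix $k\le n$.
Read a binary string $x$ of length at most $n^2$ as a sequence of rows of $n$ bits.
The complete rows are the indicator vectors of sets $I_1,\dotsc,I_j$.
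The remaining bits, possibly none, describe a set $I$.
Call $x$ \emph{valid} if
\begin{itemize}
\item $I_1,\dotsc,I_j$ are distinct and appear in the fixed order,
\item $\{I_1,\dotsc,I_j\}$ is a $k$-family, and
\item $I$ is independent.
\end{itemize}
Let $P_k(x)$ be false if $x$ is not valid, true if $x$ is valid and $I_1\cup\dots\cup I_j=V$, and undecided otherwise.
A valid string of length $n^2$ describes $n$ disjoint non-empty sets, so it is true.
The predicate $P_k$ has a polynomial-size circuit, so evaluating it needs no QRAM.

A true node gives a coloring with $j\le k$ colors.
Conversely, suppose that $G$ is $k$-colorable, and list the non-empty classes of a $k$-coloring in the fixed order.
Every non-empty initial segment has average size at least $n/k$, and so is a $k$-family.
Hence all prefixes of the corresponding string are valid, and the backtracking tree of $P_k$ contains a true node.

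A valid string is determined by its $k$-family, the set $I$, and the length of its incomplete row.
Every node other than the root is a child of a valid string.
So the tree has at most
\begin{equation*}
M_k:=1+2n\,i(G)\sum_{m=0}^nN_k(m)
\end{equation*}
nodes.
Apply Theorem~\ref{thm:mon} to $P_1,P_2,\dotsc$ in turn with $\delta=1/(3n)$, and stop at the first coloring found.
With probability at least $2/3$, all calls with $k\le\chi(G)$ succeed.
In that case the output is optimal, and the time is at most $T(G):=\mathrm{poly}(n)\sqrt{M_{\chi(G)}}$.

If $G$ satisfies the conclusions of Lemma~\ref{lem:typical}, then $\chi(G)\le k^*$.
Since $\varphi\le1/e$, we obtain $M_{\chi(G)}\le\exp(n/e+2\eta n+o(n))$.
As $\eta>0$ is arbitrary, the theorem follows.
\end{proof}

Depth-first search of the same trees is a deterministic polynomial-space classical algorithm.
Its running time is w.h.p.\ at most $e^{n/e+o(n)}=O(1.4447^n)$.

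\section{The chromatic number of random graphs}\label{sec:chi}
We prove Theorem~\ref{thm:chi}.
For constant $p$, equation~\eqref{eq:kappa} gives $n/\kappa=2\log_b\kappa$ and $\kappa=(1+o(1))n/(2\log_bn)$.
Hence
\begin{equation*}
n/\kappa=2\log_bn-2\log_b\log_bn-2\log_b2+o(1),
\end{equation*}
and the claim follows from Theorem~\ref{thm:heckel}.
Now let $p\to0$.
By splitting the values of $n$ into two subsequences, we may assume that $p\le L^{-6}$ for all $n$ or that $p>L^{-6}$ for all $n$.

\subsection{The case $p\le L^{-6}$}
Like Achlioptas and Naor~\cite{AN}, we bound the second moment of the number of balanced colorings one color class at a time.
This gives only a weak lower bound on the probability of colorability.
We strengthen it by concentration, following Shamir and Spencer~\cite{SS} and Frieze~\cite{Frieze}.

Let $s:=\lfloor n/\kappa\rfloor$ and $k:=\lceil n/s\rceil$.
By~\eqref{eq:kappa},
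\begin{equation}\label{eq:sk}
s\ge L^6,\qquad \kappa\le k\le(1+o(1/L))\kappa,\qquad \lambda s/2\le\ln k,\qquad n\le ks\le2n.
\end{equation}

\begin{lemma}\label{lem:row}
Color $s$ points independently and uniformly with $k$ colors, and let $W$ be the number of monochromatic pairs.
Then $Z:=\E e^{\lambda W}$ satisfies $\ln Z=O(1+sk^{-1/3})$.
\end{lemma}
\begin{proof}
Let $v:=e^\lambda-1\le2\lambda$.
Then $e^{\lambda W}=\sum_Av^{|A|}$, where $A$ ranges over the sets of monochromatic pairs.
View a set $A$ of pairs as a graph on the $s$ points.
If it has $c$ components, then all its pairs are monochromatic with probability $k^{c-s}$.
Grouping the sets $A$ by their components gives
\begin{equation*}
Z=\sum_\pi\prod_{B\in\pi}z(|B|),\qquad z(m):=k^{1-m}\sum_{A\text{ connected on }\{1,\dotsc,m\}}v^{|A|},
\end{equation*}
where $\pi$ ranges over the partitions of the points.
Note that $z(1)=1$.

By~\eqref{eq:sk}, $(1+v)^{\binom m2}\le k^{(m-1)m/s}$.
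Also, a connected graph contains one of $m^{m-2}$ spanning trees.
Therefore
\begin{equation*}
z(m)\le\min\{1,\,m^{m-2}v^{m-1}\}\,k^{-(m-1)(1-m/s)}.
\end{equation*}
Using $\binom smm^{m-2}\le(es)^m$ and $sv\le4\ln k$, we get
\begin{equation*}
\Sigma_1:=\sum_{2\le m\le s/2}\binom smz(m)\le es\sum_{m\ge2}\left(\frac{4e\ln k}{\sqrt k}\right)^{m-1}=O(sk^{-1/3}).
\end{equation*}
For $m>s/2$ we have $(m-1)/s\ge1/3$, so
\begin{equation*}
\Sigma_2:=\sum_{s/2<m\le s}\binom smz(m)\le\sum_{m\le s}\binom smk^{-(s-m)/3}=(1+k^{-1/3})^s.
\end{equation*}
A partition is determined by its blocks of size at least $2$, and at most one block is larger than $s/2$.
Hence
\begin{equation*}
Z\le(1+\Sigma_2)\prod_{B\colon2\le|B|\le s/2}(1+z(|B|))\le(1+\Sigma_2)e^{\Sigma_1}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:weak}
$\Pr[\chi(G(n,p))\le k]\ge e^{-n/L^5}$.
\end{lemma}
\begin{proof}
Since $ks\ge n$, it suffices to prove the bound for $G(ks,p)$.
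Call a map from its vertices to $\{1,\dotsc,k\}$ \emph{balanced} if it takes every value $s$ times.
Let $X$ count the balanced maps that are proper colorings.
Fix a balanced map $c_0$.
For a map $c$, let $W(c)$ count the pairs that are monochromatic under both $c$ and $c_0$.
By symmetry, $\E X^2/(\E X)^2$ is the average of $e^{\lambda W(c)}$ over all balanced $c$.

If $c$ is instead uniform over all maps, the $k$ classes of $c_0$ contribute independently, and $\E e^{\lambda W(c)}=Z^k$.
Such a $c$ is balanced with probability $(ks)!/((s!)^kk^{ks})\ge(e\sqrt s)^{-k}$.
By Lemma~\ref{lem:row},
\begin{equation*}
\ln\frac{\E X^2}{(\E X)^2}\le k\ln(e\sqrt s\,Z)=O\left(n\,\frac{\ln s}{s}+nk^{-1/3}\right)=o(n/L^5).
\end{equation*}
The last step uses $s\ge L^6$ and $k=e^{(1+o(1))L}$.
The lemma follows from $\Pr[X>0]\ge(\E X)^2/\E X^2$.
\end{proof}

Let $Y$ be the least number of vertices whose deletion makes $G(n,p)$ $k$-colorable.
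By Lemma~\ref{lem:weak} and Fact~\ref{fa:azuma},
\begin{equation*}
e^{-n/L^5}\le\Pr[Y=0]\le e^{-(\E Y)^2/(2n)},
\end{equation*}
so $\E Y\le\sqrt2\,nL^{-5/2}$.
Since $n/L^5\to\infty$, Fact~\ref{fa:azuma} also shows that w.h.p.\ $Y\le\epsilon n$, where $\epsilon:=3L^{-5/2}$.

It remains to color the deleted vertices.
Let $r:=\lceil3\epsilon d\rceil$.
For $1\le m\le\epsilon n$, the probability that some $m$-set spans at least $rm$ edges is at most
\begin{equation*}
\binom nm\left(\frac{emp}{2r}\right)^{rm}
\le\left(\frac{en}m\left(\frac{em}{6\epsilon n}\right)^r\right)^m
\le\left(\frac e\epsilon\,2^{-r}\right)^m.
\end{equation*}
The base of the last expression tends to $0$, so the sum over $m$ does too.
Hence w.h.p.\ every non-empty set of at most $\epsilon n$ vertices induces a graph of minimum degree below $2r$.
Every such set can then be colored greedily with $2r$ colors.
Since $2r=O(dL^{-5/2})=O(\kappa L^{-3/2})$, we conclude that w.h.p.
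\begin{equation*}
\chi(G(n,p))\le k+2r\le(1+o(1/L))\kappa .
\end{equation*}

\subsection{The case $L^{-6}<p\to0$}
Here we repeatedly remove large independent sets, following Bollob\'as~\cite{Bol}.
As in~\cite{FKM}, their size depends on the number of remaining vertices.
In this case $L=(1+o(1))\ln n$.
Fix $\eta>0$, let $x_0:=L^{-10}$, and for $x\in[x_0,1]$ define
\begin{equation*}
s(x):=\left\lfloor\frac2\lambda\left(\ln\kappa+1-\frac\eta2+\ln x\right)\right\rfloor .
\end{equation*}
By~\eqref{eq:kappa} and $\lambda\to0$, we have, uniformly in $x$,
\begin{equation}\label{eq:sx}
s(x)=\frac n\kappa\left(1+\frac{1-\eta/2+\ln x+o(1)}{\ln\kappa}\right).
\end{equation}
In particular, $s(x)=(1+o(1))n/\kappa=O(L^7)$, $s(x)/\ln n\to\infty$, and $e^{\lambda s(x)/2}=n^{1+o(1)}$.

\begin{lemma}\label{lem:subsets}
W.h.p.\ every set of $m\ge x_0n$ vertices contains an independent set of size $s(m/n)$.
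\end{lemma}
\begin{proof}
Fix such a set, and put $x:=m/n$ and $s:=s(x)$.
We use the notation of Fact~\ref{fa:janson}.
Since $\binom ms\ge((1-o(1))em/s)^s$,
\begin{equation*}
\ln\mu\ge s\left(1+\ln x+\ln\kappa-\frac{\lambda s}2-o(1)\right)\ge\left(\frac\eta2-o(1)\right)s,
\end{equation*}
and so $\mu\ge n^2$.
Further, $\Delta/\mu^2=\sum_{\ell=2}^sa_\ell$, where
\begin{equation*}
a_\ell:=\binom s\ell\binom{m-s}{s-\ell}\binom ms^{-1}e^{\lambda\binom\ell2}.
\end{equation*}

For $\ell\le s/2$, we use $a_\ell\le(s^2e^{\lambda\ell/2}/m)^\ell$.
The base is $n^{-1+o(1)}$ for $\ell\in\{2,3\}$, and at most $n^{-1/2+o(1)}$ for $4\le\ell\le s/2$.
In both cases $a_\ell\le n^{-2+o(1)}$.

For $\ell>s/2$, put $j:=s-\ell$. Then
\begin{equation*}
a_\ell=\frac1\mu\binom sj\binom{m-s}je^{-\lambda j(s+\ell-1)/2}
\le\frac1\mu\left(sn\cdot n^{-3/2+o(1)}\right)^j\le n^{-2}.
\end{equation*}
Thus $\Delta/\mu^2\le n^{-2+o(1)}$.
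By Fact~\ref{fa:janson}, the fixed set fails with probability at most $\exp(-n^{2-o(1)})$.
A union bound over at most $2^n$ sets proves the lemma.
\end{proof}

While $m\ge x_0n$ vertices remain, remove an independent set of size $s(m/n)$ and give it a new color.
Number the vertices $n,n-1,\dotsc$ in the order of removal.
Since $s$ is non-decreasing, a removed vertex with number $u$ lies in a class of size at least $s(x_u)$, where $x_u:=\max\{u/n,x_0\}$.
So the number of colors used is at most $\sum_{u=1}^n1/s(x_u)$.

Since $(\ln x_0)^2=o(\ln\kappa)$, equation~\eqref{eq:sx} gives
\begin{equation*}
\frac1{s(x)}=\frac\kappa n\left(1-\frac{1-\eta/2+\ln x+o(1)}{\ln\kappa}\right).
\end{equation*}
Also, $\sum_{u=1}^n\ln x_u\ge\ln(n!/n^n)\ge-n$.
Therefore
\begin{equation*}
\sum_{u=1}^n\frac1{s(x_u)}\le\left(1+\frac{\eta/2+o(1)}{\ln\kappa}\right)\kappa .
\end{equation*}
Fewer than $x_0n$ vertices are left, and we give each its own color.
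As $\kappa=\Omega(nL^{-7})$, this adds $o(\kappa/L)$ colors.
The total is at most $(1+\eta/L)\kappa$, which completes the proof of Theorem~\ref{thm:chi}.

\section{Further improvements}
Our algorithms are fast because a random graph has few partial colorings with large classes when $k\le\chi(G)$.
Adding edges cannot increase $N_k(m)$ or $i(G)$.
So for $k\le\kappa$, the same time bounds hold w.h.p.\ for deciding the $k$-colorability of every graph obtained from $G(n,p)$ by adding edges, even adversarially.
An arbitrary graph, however, may have very many $k$-families and still not be $k$-colorable.
A worst-case version of Theorem~\ref{thm:classical} or~\ref{thm:quantum} would need a way to discard such families without listing them.
We leave this open.

\end{document}
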